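\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tR}{\widetilde R}

\title{THE SMALLEST EIGENVALUE OF LARGE\\ NEURAL TANGENT KERNEL MATRICES\\ AND THE EXACT INTERPOLATION THRESHOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the neural tangent kernel matrix of a two-layer network is stably invertible. The network has $N$ random hidden units, which may be ReLU units, and there are $n$ inputs in dimension $d$, with $n$ at most polynomial in $d$. The matrix is singular if $Nd<n$, while the general lower bound of Montanari and Zhong requires $Nd$ to exceed $n$ by a polylogarithmic factor. For widths that are at least polylogarithmic, we prove that $Nd\ge(1+\eps)n$ keeps the smallest eigenvalue away from zero. This holds for every centered, well conditioned input distribution with Gaussian concentration. For Gaussian or spherical inputs and $n$ between consecutive powers of $d$, the smallest eigenvalue is asymptotically $v(1-\sqrt{n/(Nd)})_+^2$ with an explicit constant $v$. The results follow from a deviation bound for general Gram matrices that needs only weak concentration of quadratic forms. Gradient flow and random feature matrices are treated as applications.
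\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 60B20; secondary 68T07, 62H12.

\noindent\emph{Keywords:} Bai--Yin law, Gaussian concentration, Gram matrix, high dimension, interpolation, neural tangent kernel, ReLU, smallest eigenvalue.

\section{Introduction}

Let $x_1,\ldots,x_n$ be independent copies of a random vector $x\in\R^d$ with $\E\|x\|_2^2=d$. Let $w_1,\ldots,w_N$ be independent uniform points of the unit sphere, independent of the inputs, and put $W=(w_1,\ldots,w_N)^T$. A two-layer network with activation $\sigma$, linearized in its first-layer weights at $W$, is a linear model with $p=Nd$ features. Writing $s=\sigma'$ and applying it coordinatewise, the features and their Gram matrix are
\begin{equation}\label{eq:ntk}
\phi(x)=\frac{s(Wx)\otimes x}{\sqrt{Nd}}\in\R^{p},\qquad
K=\big(\phi(x_i)^T\phi(x_j)\big)_{n\times n}.
\end{equation}
The matrix $K$ is the empirical neural tangent kernel of \citet{JGH}. Our aim is to find its smallest eigenvalue when $n$, $d$ and $N$ are all large.

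This eigenvalue governs interpolation. The linearized network fits every label vector exactly when $\lmin(K)>0$. The largest squared norm of a minimum-norm interpolant of unit-norm labels is $1/\lmin(K)$, and the worst-case convergence rate of gradient flow is $\lmin(K)$. Since $K$ has rank at most $Nd$, the condition $Nd\ge n$ is necessary. The question is how much more is needed.

There is a natural benchmark. If the feature vectors were Gaussian with covariance $(v/p)I$ and $n/p$ had a positive finite limit, the theorem of \citet{BY} would give
\begin{equation}\label{eq:by}
\lmin(K)=v\big(1-\sqrt{n/p}\big)_+^2+o_P(1).
\end{equation}
The actual features are far from Gaussian. All $Nd$ coordinates of $\phi(x)$ are functions of only $d$ random numbers, and for the ReLU activation these functions are discontinuous.

Early bounds on $\lmin(K)$ for ReLU networks required more hidden units than observations; see \citet{DZPS} and \citet{OS}. For certain smooth activations and $N$ of order $d$, \citet{SJL} reached $n\le cd^2$ with a small constant $c$. \citet{BELM} obtained approximate fits in the tangent regime with nearly $n/d$ units. The closest result is due to \citet{MZ22}. For spherical inputs and $n$ between $d^\ell$ and $d^{\ell+1}$, with logarithmic margins, they proved that $\lmin(K)$ converges to a constant $v_\ell$, defined in (\ref{eq:v}) below, provided that
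\begin{equation}\label{eq:mz}
Nd/\{\log(Nd)\}^{C}\ge n .
\end{equation}
\citet{BAM} treated deep networks with smooth activations, again up to logarithmic factors. Two further results concern the range $Nd\asymp n$. \citet{MT} computed the generic rank for analytic activations, and \citet{BP} found the limiting spectral distribution when $N\asymp d$ and $n\asymp d^2$. Neither a rank nor a limiting distribution bounds the smallest eigenvalue from below. The location of the transition inside the window left by (\ref{eq:mz}) has, to our knowledge, remained open.

We prove that the transition is at $Nd=n$. For Gaussian or spherical inputs and $d^\ell\ll n\ll d^{\ell+1}$, Theorem~\ref{th:ntk} shows that the benchmark (\ref{eq:by}) is exact:
\begin{equation}\label{eq:main}
\lmin(K)=v_\ell\Big(1-\sqrt{n/(Nd)}\Big)_+^2+o_P(1).
\end{equation}
For all polynomial sample sizes and a much larger class of inputs, Corollary~\ref{cor:threshold} shows that $Nd\ge(1+\eps)n$ implies $\lmin(K)\ge c\,\eps^2$ with probability tending to one.

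The approach is taken from the analysis of rank correlation matrices by \citet{MZ14}. They faced a matrix built from signs of correlated Gaussian variables, for which the matrix Bernstein inequality loses a logarithm. They extracted a leading term that is a Lipschitz function of the latent Gaussian data and treated it by Gaussian concentration. The other terms of their orthogonal decomposition were small enough to be bounded in Frobenius norm, in part because a Gaussian kernel at correlation $\xi$ differs from the product kernel by $O(|\xi|)$. The activation pattern of a ReLU layer is also a vector of correlated signs, and we use both steps, in Lemmas~\ref{lm:lip}--\ref{lm:gauss}.

The covering argument with which \citet{MZ14} conclude loses a constant factor, so it cannot locate a threshold. We replace it by a version of the barrier method of \citet{BSS}. That method was brought to random matrices by \citet{SV}, and \citet{CT} used it to obtain sharp edges for isotropic sample covariance matrices. The corrective moves of the barrier in our proof are modeled on theirs. Here the dimension exceeds the sample size, so the barrier must stay inside a spectral gap, and the covariance may be badly conditioned. We handle this with a matrix-valued barrier and an exponential supermartingale for its resolvent.

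Section~\ref{sec:background} gives the model and the deterministic quantity that plays the role of the right side of (\ref{eq:by}). Section~\ref{sec:gram} proves a deviation bound for general Gram matrices, and Section~\ref{sec:ntk} applies it to (\ref{eq:ntk}). Section~\ref{sec:discussion} contains applications to gradient flow and to random features. The Appendix has the proofs of the proposition and the lemmas.

\section{Background \& Preliminary Results}\label{sec:background}

\subsection{Data Model and Notation}

We assume that for a fixed constant $c_0$,
\begin{equation}\label{eq:data}
\E x=0,\qquad \E\|x\|_2^2=d,\qquad
\P\{|F(x)-\E F(x)|>u\}\le 2e^{-u^2/c_0}
\end{equation}
for all $u>0$ and all 1-Lipschitz $F:\R^d\to\R$. The standard Gaussian law and the uniform law on the sphere of radius $\sqrt d$ satisfy (\ref{eq:data}); see \citet{Ledoux}. We call these Gaussian and spherical inputs. Put $\Gamma=\E xx^T$. Condition (\ref{eq:data}) implies $\Var(\|x\|_2)\le C$ and, for large $d$, $\P\{\|x\|_2<\sqrt d/2\}\le 2e^{-d/C}$. We write $\hat x=x/\|x\|_2$, taking any unit vector when $x=0$.

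The activation $\sigma$ is a fixed Lipschitz function. We assume that there are a constant $b$ and a finite set $J\subset\R$ such that $s=\sigma'$ satisfies
\begin{equation}\label{eq:act}
|s|\le b,\qquad s\text{ is $b$-Lipschitz on each interval of }\R\setminus J.
\end{equation}
The values of $s$ on $J$ may be chosen freely in $[-b,b]$. ReLU, leaky ReLU, tanh, softplus and GELU all qualify. Let $H_j$ be the orthonormal Hermite polynomials, and write
\begin{equation}\label{eq:v}
s=\sum_{j\ge0}\mu_jH_j,\qquad s_k=\sum_{j\ge k}\mu_jH_j,\qquad
\Psi_k(\xi)=\sum_{j\ge k}\mu_j^2\xi^j,\qquad v_k=\Psi_k(1).
\end{equation}
If $(Z,Z')$ is a standard Gaussian pair with correlation $\xi$, then $\E H_j(Z)H_k(Z')=\xi^jI\{j=k\}$, so $\E s_k(Z)s_k(Z')=\Psi_k(\xi)$. A bounded nonconstant function is not a polynomial. Hence $v_k>0$ for every $k$ unless $\sigma$ is affine.

All limits are taken along sequences with
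\begin{equation}\label{eq:regime}
n\to\infty,\qquad (N\wedge d)/\log^{13}(nNd)\to\infty .
\end{equation}
The spectral and Frobenius norms are $\|\cdot\|_S$ and $\|\cdot\|_F$, and $\preceq$ is the semidefinite order. The letters $C$ and $c$ denote positive constants that do not depend on $n$, $d$, $N$ or $p$.

\subsection{The Deterministic Lower Edge}

For a nonnegative definite $p\times p$ matrix $\Sigma$, define
\begin{equation}\label{eq:edge}
\lambda_*(\Sigma)=\sup_{t>0}\Big\{\tr\,\Sigma(I+tn\Sigma)^{-1}-\frac1t\Big\}.
\end{equation}
This is the usual expression for the left edge of the generalized Marchenko--Pastur law \citep{SC}, although we only use the definition. The elementary identity
\begin{equation}\label{eq:elem}
\sup_{t>0}\Big\{\frac{a_1}{1+ta_2}-\frac1t\Big\}=(\sqrt{a_1}-\sqrt{a_2})_+^2,\qquad a_1,a_2\ge0,
\end{equation}
shows that $\lambda_*(vI/p)$ is the main term of (\ref{eq:by}). The next proposition shows that second moment calculations suffice to evaluate $\lambda_*$.

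\begin{proposition}\label{prop:edge}
Let $\phi,\phi',\chi$ be square integrable random vectors in $\R^p$ on one probability space, with $\Sigma=\E\phi\phi^T$ and $\Sigma'=\E\phi'\phi'^T$. Then $0\le\lambda_*(\Sigma)\le\tr\Sigma$, and the following hold.

(i) $|\lambda_*(\Sigma)-\lambda_*(\Sigma')|\le\E\{\|\phi-\phi'\|_2(\|\phi\|_2+\|\phi'\|_2)\}$.

(ii) If $Y=\E\phi\chi^T$ and $\E\|\chi\|_2^2>0$, then $\lambda_*(\Sigma)\ge(\tr Y-\sqrt n\,\|Y\|_F)_+^2/\E\|\chi\|_2^2$.

(iii) If $\Sigma=\Sigma_1+\Sigma_2$ with $\Sigma_1,\Sigma_2\succeq0$ and $\operatorname{rank}\Sigma_1\le r<n$, then
$\lambda_*(\Sigma)\le(\tr\Sigma_2)\big(1-\sqrt{(n-r)/p}\big)_+^2$.
\end{proposition}

\section{Deviation Bounds for Gram Matrices}\label{sec:gram}

In this section $\phi_1,\ldots,\phi_n$ are independent copies of an arbitrary random vector $\phi\in\R^p$, not necessarily centered, and $\Sigma=\E\phi\phi^T$. Put $\Phi_j=(\phi_1,\ldots,\phi_j)^T$ and $K=\Phi_n\Phi_n^T$. We assume that for some $\rho>0$ and every deterministic symmetric matrix $A$,
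\begin{equation}\label{eq:qf}
\P\big\{|\phi^TA\phi-\tr\Sigma A|>\rho\|A\|_S\big\}\le n^{-3}.
\end{equation}
By symmetrizing $A$, the same bound holds for all square matrices.

Call a matrix $\Lambda\succ0$ a \emph{barrier} for $\Phi_j$ if $\Phi_j\Lambda^{-1}\Phi_j^T\succ I$. For $j=0$ every $\Lambda\succ0$ is a barrier. If $\Phi_n$ has a barrier $\Lambda\succeq\lambda I$, then $K\succ\lambda I$. We construct one by revealing the rows in turn and following the resolvent
\begin{equation}\label{eq:res}
R=(\Lambda-\Phi_j^T\Phi_j)^{-1}.
\end{equation}
A new row lowers $R$ by $R\phi\phi^TR/(\phi^TR\phi-1)$, whose mean is about $R\Sigma R/(\tr\Sigma R-1)$. Lowering $\Lambda$ by $\tau\Sigma$ raises $R$ by about $\tau R\Sigma R$. The second effect prevails when $\tr\Sigma R>1+1/\tau$. For the initial barrier $\lambda I+n\tau\Sigma$, this inequality holds for some $\tau$ precisely when $\lambda<\lambda_*(\Sigma)$. The following theorem makes the outline rigorous.

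\begin{theorem}\label{th:gram}
For $B\ge1$ and $\eps\in(0,1)$ there are $c_1\in(0,1)$ and $n_0$, depending only on $B$ and $\eps$, with the following property. If $\tr\Sigma\le B$, $n\ge n_0$, and (\ref{eq:qf}) holds with $\rho\log^2(np)\le c_1$, then
\[
\P\big\{|\lmin(K)-\lambda_*(\Sigma)|>\eps\big\}\le 1/n .
\]
\end{theorem}

\begin{remark}
The local laws of \citet{FMPW} give much finer information under stronger hypotheses. They require $p\asymp n$, a bounded norm for $p\Sigma$, and fluctuations of $p\,\phi^TA\phi$ of order $p^{o(1)}\|A\|_F$. The last condition fails for (\ref{eq:ntk}) when $N$ grows polynomially: for $A=I_N\otimes e_1e_1^T$ the fluctuation is of order $N$, whereas $\|A\|_F=\sqrt N$.
\end{remark}

We state three lemmas before the proof. The first two are deterministic, and the third is the upper half of the theorem.

\begin{lemma}\label{lm:barrier}
Let $\Lambda$ be a barrier for $\Phi_j$.

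(i) The resolvent (\ref{eq:res}) exists and $R\preceq\Lambda^{-1}$.

(ii) Every $\Lambda'$ with $0\prec\Lambda'\preceq\Lambda$ is a barrier for $\Phi_j$, and its resolvent $R'$ satisfies $R'\succeq R$.

(iii) The Schur complement of the leading $j\times j$ block in $\Phi_{j+1}\Lambda^{-1}\Phi_{j+1}^T-I$ is $a=\phi_{j+1}^TR\phi_{j+1}-1$. If $a>0$, then $\Lambda$ is a barrier for $\Phi_{j+1}$, with resolvent $R-R\phi_{j+1}\phi_{j+1}^TR/a$.
\end{lemma}

\begin{lemma}\label{lm:shift}
Let $D=\lambda I+n\tau\Sigma$ with $\lambda,\tau>0$. Let $R$ be symmetric and invertible with $\tr\Sigma RDR\le L$, and suppose that $\vartheta=\sqrt{L\tau/n}\le1/2$. Then $\tR=(R^{-1}-\tau\Sigma)^{-1}$ exists and
\[
\tR-R\succeq\tau(1-\vartheta)\tR\Sigma\tR,\qquad
\tr\Sigma\tR^2\le 4L/\lambda,\qquad \tr\Sigma\tR\Sigma\tR\le 4L/(n\tau).
\]
\end{lemma}

\begin{lemma}\label{lm:upper}
Under the conditions of Theorem~\ref{th:gram}, with $c_1$ small enough and $n_0$ large enough, $\P\{\lmin(K)\ge\lambda_*(\Sigma)+\eps\}\le Cn^{-2}$, where $C$ depends only on $B$ and $\eps$.
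\end{lemma}

We also use a consequence of Lieb's concavity theorem \citep[Corollary 3.3]{Tropp}. For a fixed symmetric matrix $A$ and a bounded random symmetric matrix $X$,
\begin{equation}\label{eq:lieb}
\E\tr\exp(A+X)\le\tr\exp\big(A+\log\E e^{X}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:gram}]
In view of Lemma~\ref{lm:upper}, only the lower bound is needed, and we may assume $\lambda_*=\lambda_*(\Sigma)>\eps$. Constants in this proof depend only on $B$ and $\eps$.

\emph{Choice of parameters.} Let $g(t)$ be the expression in braces in (\ref{eq:edge}), and put $\lambda=\lambda_*-\eps/2\in[\eps/2,B]$. Choose $t$ with $g(t)\ge\lambda_*-\eps/8$. Since $g(t)>0$, we have $t\ge1/B$. Replacing $t$ by $t\wedge(8/\eps)$ lowers $g(t)$ by at most $\eps/8$. So we may take $t\in[1/B,8/\eps]$ with $g(t)\ge\lambda+\eps/4$. Put $\tau=t\lambda$ and $D=\lambda I+n\tau\Sigma$. Then
\[
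\tr\Sigma D^{-1}=\{g(t)+1/t\}/\lambda\ge1+1/\tau+\eps/(4B).
\]
As $\eps/(2B)\le\tau\le8B/\eps$, there is a constant $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:q0}
q_0:=(1+\kappa)^{-1}\tr\Sigma D^{-1}\ge1+(1+4\kappa)/\tau .
\end{equation}
Define
\[
L=\frac{2B}{\lambda\kappa},\qquad \beta=\frac{\kappa}{\tau(4L/\lambda+1)},\qquad h=\frac{\log(n^2p)}{\beta},\qquad
\Lambda_j(u)=(1+\kappa-u)D-j\tau\Sigma .
\]
Note that $\Lambda_j(u)\succeq\lambda I$ for $0\le u\le\kappa$ and $0\le j\le n$.

\emph{The construction.} We define numbers $u_j\in[0,\kappa/2]$ and $Z_j$, depending only on $\phi_1,\ldots,\phi_j$, such that $\Lambda_j(u_j)$ is a barrier for $\Phi_j$ and its resolvent $R_j$ satisfies
\begin{equation}\label{eq:inv}
\tr\Sigma R_j\ge q_0+Lu_j-Z_j .
\end{equation}
Start from $u_0=Z_0=0$. The construction stops at time $j$ unless
\begin{equation}\label{eq:cont}
Z_j\le\kappa/\tau\quad\text{and}\quad R_j\succeq-hI .
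\end{equation}
If (\ref{eq:cont}) holds and $j<n$, the next step has three parts.

(a) Let $R(u)$ be the resolvent of $\Lambda_j(u)$ for $\Phi_j$, $u_j\le u\le\kappa$. Its derivative is $R(u)DR(u)$. Let $u_{j+1}$ be the first $u\ge u_j$ with $\tr\Sigma R(u)DR(u)\le L$. Up to that point $\tr\Sigma R(u)$ grows at rate at least $L$. By (\ref{eq:inv}) and Lemma~\ref{lm:barrier}(i), all such $u$ satisfy
\[
Lu\le q_0+Lu-Z_j\le\tr\Sigma R(u)\le B/\lambda=L\kappa/2 .
\]
Hence $u_{j+1}$ exists and is at most $\kappa/2$. Put $R=R(u_{j+1})$.

(b) Let $\tR=(R^{-1}-\tau\Sigma)^{-1}$ be the resolvent of $\Lambda_{j+1}(u_{j+1})$ for $\Phi_j$. Lemma~\ref{lm:barrier} gives
\[
-hI\preceq R_j\preceq R\preceq\tR\preceq I/\lambda .
\]
Therefore $\|\tR\|_S\le C\log(np)$ and $\tr\Sigma\tR\ge q_0-\kappa/\tau$. For $n\ge n_0$, Lemma~\ref{lm:shift} applies with $\vartheta\le\kappa/(1+2\kappa)$. In particular $\|\tR\Sigma\tR\|_S\le\tr\Sigma\tR^2\le4L/\lambda$.

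(c) Reveal $\phi=\phi_{j+1}$, which is independent of $\tR$. Call it good if none of the three deviations in (\ref{eq:qf}) with $A=\tR$, $\tR^2$, $\tR\Sigma\tR$ occurs. If $c_1$ is small enough, (\ref{eq:q0}) and Lemma~\ref{lm:shift} show that a good row satisfies
\begin{equation}\label{eq:good}
\phi^T\tR\phi-1\ge\frac{1+2\kappa}{\tau},\qquad
\|\tR\phi\|_2^2\le\frac{4L}{\lambda}+1,\qquad
\phi^T\tR\Sigma\tR\phi\le C\Big(\rho+\frac1n\Big).
\end{equation}
Put $V=\tR\phi\phi^T\tR/(\phi^T\tR\phi-1)$ for a good row and $V=0$ otherwise, and set
\[
R_{j+1}=\tR-V,\qquad Z_{j+1}=Z_j+\tr\Sigma V-\tr\Sigma(\tR-R).
\]
If the row is good, Lemma~\ref{lm:barrier}(iii) shows that $\Lambda_{j+1}(u_{j+1})$ is a barrier for $\Phi_{j+1}$ with resolvent $R_{j+1}$. Also $\tr\Sigma R_{j+1}=\tr\Sigma R-(Z_{j+1}-Z_j)$, so (\ref{eq:inv}) persists. If the row is not good, the construction stops. After any stop, the sequences $R_j$ and $Z_j$ are kept constant.

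\emph{The probability of stopping.} Let $\E_j$ denote expectation given $\phi_1,\ldots,\phi_j$. Whether or not the row is good, $0\preceq V\preceq\tau\tR\phi\phi^T\tR/(1+2\kappa)$. Lemma~\ref{lm:shift} then yields
\begin{equation}\label{eq:drift}
(1+\kappa)\,\E_jV\preceq\frac{\tau(1+\kappa)}{1+2\kappa}\,\tR\Sigma\tR\preceq\tR-R .
\end{equation}
By (\ref{eq:good}), $\beta\|V\|_S\le\kappa$. Since $e^y\le1+(1+\kappa)y$ on $[0,\kappa]$, it follows that $\log\E_je^{\beta V}\preceq(1+\kappa)\beta\,\E_jV$. The trace exponential is monotone, so (\ref{eq:lieb}) and (\ref{eq:drift}) give
\[
\E_j\tr e^{-\beta R_{j+1}}\le\tr e^{-\beta R}\le\tr e^{-\beta R_j}.
\]
Thus $\tr e^{-\beta R_j}$ is a nonnegative supermartingale with initial value at most $p$. By the maximal inequality it stays below $n^2p$ with probability at least $1-n^{-2}$. On that event $R_j\succeq-hI$ for all $j$.

Similarly, (\ref{eq:good}) gives $\beta'\tr\Sigma V\le\kappa$ for $\beta'=c/(\rho+1/n)$. By (\ref{eq:drift}), $e^{\beta'Z_j}$ is then a supermartingale with initial value one. Hence
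\[
\P\big\{\max_jZ_j>\kappa/\tau\big\}\le e^{-\beta'\kappa/\tau}\le n^{-2}
\]
for $c_1$ small and $n_0$ large. Finally, the probability of meeting a row that is not good is at most $3n^{-2}$.

With probability at least $1-5n^{-2}$, all $n$ steps are therefore completed with good rows. Then $\Lambda_n(u_n)\succeq\lambda I$ is a barrier for $\Phi_n$, and $\lmin(K)>\lambda_*-\eps/2$.
\end{proof}

\section{The Interpolation Threshold}\label{sec:ntk}

We return to the features (\ref{eq:ntk}). Given $W$, the vectors $\phi(x_i)$ are iid with second moment matrix $\Sigma_W=\E_x\phi(x)\phi(x)^T$, where $\E_x$ integrates over $x$ only. By (\ref{eq:act}), $\tr\Sigma_W\le b^2$.

\begin{theorem}\label{th:ntk}
Let $K$ be the matrix in (\ref{eq:ntk}), and assume (\ref{eq:data}), (\ref{eq:act}) and (\ref{eq:regime}).

(i) $\lmin(K)=\lambda_*(\Sigma_W)+o_P(1)$.

(ii) If $\Gamma\succeq I/c_0$ and $n=o(d^{1+k/2})$ for a fixed integer $k\ge0$, then
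\[
\lmin(K)\ge\frac{d}{\tr\Gamma^{-1}}\,v_k\Big(1-\sqrt{n/(Nd)}\Big)_+^2-o_P(1).
\]

(iii) If the inputs are Gaussian or spherical and $n=o(d^{\ell+1})$ for a fixed integer $\ell\ge0$, then
\[
\lmin(K)\ge v_\ell\Big(1-\sqrt{n/(Nd)}\Big)_+^2-o_P(1).
\]
If in addition $d^\ell=o(n)$, then the equality (\ref{eq:main}) holds.
\end{theorem}

\begin{corollary}\label{cor:threshold}
In the setting of Theorem~\ref{th:ntk}, suppose that $\sigma$ is not affine, $\Gamma\succeq I/c_0$, and $n\le d^{a}$ for a fixed $a>0$. There is $c>0$, depending only on $\sigma$, $a$ and $c_0$, such that for every fixed $\eps\in(0,1]$,
\[
Nd\ge(1+\eps)n\quad\text{implies}\quad\P\{\lmin(K)\ge c\,\eps^2\}\to1 .
\]
If $Nd<n$, then $\lmin(K)=0$.
\end{corollary}

\begin{remark}
For ReLU, $\mu_0^2=1/4$, $\mu_1^2=1/(2\pi)$ and $v_0=1/2$. The constant in (\ref{eq:main}) is thus $1/4$ for $d\ll n\ll d^2$ and $1/4-1/(2\pi)$ for $d^2\ll n\ll d^3$. When $n/(Nd)\to0$, (\ref{eq:main}) agrees with the limit found by \citet{MZ22}. They allow derivatives $\sigma'$ of polynomial growth, which (\ref{eq:act}) excludes. At the critical sample sizes $n\asymp d^\ell$, the corollary still applies and part (i) gives the asymptotic value in variational form.
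\end{remark}

\begin{remark}
A lower bound on the width, as in (\ref{eq:regime}), is natural. For ReLU with Gaussian inputs, the expected number of zero rows of $K$ is $n2^{-N}$. We have not optimized the exponent 13.
\end{remark}

Four lemmas are needed. The first two verify (\ref{eq:qf}) by replacing the features with a Lipschitz function of the input. The other two evaluate $\lambda_*(\Sigma_W)$ through Frobenius norm bounds. The assumptions of Theorem~\ref{th:ntk} are in force.

\begin{lemma}\label{lm:lip}
Let $\phi:\R^d\to\R^p$ be any measurable map with $\E\|\phi(x)\|_2^2\le B$. Suppose that $\|\phi-\phi^\circ\|_2\le\omega$ pointwise, where $\phi^\circ:\R^d\to\R^p$ and $\omega:\R^d\to[0,\infty)$ are $\eta$-Lipschitz. If $n\ge2$ and
\[
\zeta:=\{\E\,\omega(x)^2\}^{1/2}+\eta\sqrt{\log n}\le1,
\]
then $\phi(x)$ satisfies (\ref{eq:qf}) with $\rho=C\zeta$, where $C$ depends only on $B$ and $c_0$.
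\end{lemma}

\begin{lemma}\label{lm:smooth}
Conditionally on $W$, the features (\ref{eq:ntk}) satisfy (\ref{eq:qf}) with a value $\rho=\rho(W)$ of order $O_P\big(\{\log n/(N\wedge d)\}^{1/6}\big)$.
\end{lemma}

\begin{lemma}\label{lm:general}
If $\Gamma\succeq I/c_0$ and $n=o(d^{1+k/2})$, then
\[
\lambda_*(\Sigma_W)\ge(d/\tr\Gamma^{-1})\,v_k\big(1-\sqrt{n/p}\big)_+^2-o_P(1).
\]
\end{lemma}

\begin{lemma}\label{lm:gauss}
Let the inputs be Gaussian or spherical. If $n=o(d^{\ell+1})$, then $\lambda_*(\Sigma_W)\ge v_\ell(1-\sqrt{n/p})_+^2-o_P(1)$. If $d^\ell=o(n)$, then $\lambda_*(\Sigma_W)\le v_\ell(1-\sqrt{n/p})_+^2+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:ntk} and Corollary~\ref{cor:threshold}]
By Lemma~\ref{lm:smooth} and (\ref{eq:regime}),
\[
\rho(W)\log^2(np)=O_P\Big(\big\{\log^{13}(nNd)/(N\wedge d)\big\}^{1/6}\Big)=o_P(1).
\]
For each fixed $\eps$, Theorem~\ref{th:gram} therefore applies conditionally on $W$, with $B=1\vee b^2$, outside an event of vanishing probability. This proves (i). Parts (ii) and (iii) follow from (i) and Lemmas~\ref{lm:general} and~\ref{lm:gauss}. For the corollary, use (ii) with $k=\lceil2a\rceil$. Here $v_k>0$, $d/\tr\Gamma^{-1}\ge1/c_0$, and $1-(1+\eps)^{-1/2}\ge\eps/4$. The last assertion is the rank bound.
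\end{proof}

\section{Discussion}\label{sec:discussion}

We give one consequence for training and one for a different kernel matrix.

\subsection{Gradient Flow for ReLU Networks}

Let $\sigma$ be the ReLU function. Consider the network with $Nd$ trainable parameters $\theta=(\theta_1,\ldots,\theta_N)$ and paired units,
\[
f_\theta(x)=\frac1{2\sqrt{Nd}}\sum_{r=1}^N\Big\{\sigma\big((\alpha w_r+\theta_r)^Tx\big)-\sigma\big((\alpha w_r-\theta_r)^Tx\big)\Big\}.
\]
For labels $y\in\R^n$, let $e(\theta)=(y_i-f_\theta(x_i))_{i\le n}$, and let $\theta(t)$ be the gradient flow of $\|e(\theta)\|_2^2/2$ started at zero. A large scale $\alpha$ puts the network in the lazy regime of \citet{COB}.

\begin{theorem}\label{th:flow}
Assume the conditions of Corollary~\ref{cor:threshold}, with $Nd\ge(1+\eps)n$ and $\alpha\ge n^2Nd$. With probability tending to one, simultaneously for all $y\in[-1,1]^n$ and $t\ge0$,
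\[
e(\theta(t))=e^{-tK}y\qquad\text{and}\qquad\|e(\theta(t))\|_2\le e^{-c\eps^2t}\|y\|_2 .
\]
\end{theorem}

\begin{proof}
Each $w_r^T\hat x_i$ has a density bounded by $C\sqrt d$. So $\min_{r,i}|w_r^T\hat x_i|\ge1/(nNd)$ with probability at least $1-C/\sqrt d$. On this event no unit changes sign on the data in the ball $\|\theta\|_2<n$, and there $f_\theta(x_i)=\phi(x_i)^T\theta$. The flow of this linear model is $\theta(t)=\Phi_n^TK^{-1}(I-e^{-tK})y$. By Corollary~\ref{cor:threshold}, with probability tending to one, $\|\theta(t)\|_2^2\le n/(c\eps^2)<n^2$ for all $t$. Hence the flow never leaves the ball.
\end{proof}

In the range of (\ref{eq:main}), that formula gives the exact worst-case exponent of the flow. The theorem makes no claim for $\alpha$ of order one, where activation patterns change during training.

\subsection{Random Feature Matrices}

If only the output layer is trained, the features are $\phi^{\rm RF}(x)=\sigma(Wx)/\sqrt N$. Let $K^{\rm RF}$ be their Gram matrix, write $\sigma=\sum_j\nu_jH_j$, and put $\bar v_\ell=\sum_{j>\ell}\nu_j^2$.

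\begin{theorem}\label{th:rf}
Let $\sigma$ be Lipschitz and the inputs Gaussian. If (\ref{eq:regime}) holds, $d^\ell=o(n)$ and $n=o(d^{\ell+1})$, then
\[
\lmin(K^{\rm RF})=\bar v_\ell\big(1-\sqrt{n/N}\big)_+^2+o_P(1).
\]
\end{theorem}

\begin{proof}
By (\ref{eq:W}), the map $\phi^{\rm RF}$ has Lipschitz constant $O_P((N\wedge d)^{-1/2})$. Lemma~\ref{lm:lip} with $\omega=0$ and Theorem~\ref{th:gram} reduce the claim to the evaluation of $\lambda_*$. The second moment matrix has entries $N^{-1}\sum_j\nu_j^2(w_r^Tw_{r'})^j$. Split it as $\Sigma_1+\Sigma_2$ according to $j\le\ell$ and $j>\ell$. Then $\operatorname{rank}\Sigma_1\le(d+1)^\ell$ and $\tr\Sigma_2=\bar v_\ell$. Since $\E(w_1^Tw_2)^{2\ell+2}\le Cd^{-\ell-1}$, also $\E\|\Sigma_2-\bar v_\ell I/N\|_F^2\le Cd^{-\ell-1}$. The upper bound follows from Proposition~\ref{prop:edge}(iii). The lower bound is trivial if $\bar v_\ell=0$. Otherwise it follows from Proposition~\ref{prop:edge}(ii), with $\chi$ the part of $\phi^{\rm RF}$ of Hermite degree above $\ell$, for which $Y=\Sigma_2$.
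\end{proof}

\appendix
\section{Auxiliary Lemmas}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $f_t(y)=y/(1+tny)$ for $y\ge0$. This function is increasing, concave and 1-Lipschitz, with $0\le f_t(y)\le y\wedge(tn)^{-1}$. The trace in (\ref{eq:edge}) is $\tr f_t(\Sigma)$, so $\lambda_*\le\tr\Sigma$. Letting $t\to\infty$ gives $\lambda_*\ge0$.

(i) By Lidskii's inequality \citep[Chapter III]{Bhatia}, the $\ell_1$ distance between the ordered eigenvalues of $\Sigma$ and $\Sigma'$ is at most the nuclear norm of $\Sigma-\Sigma'$. This norm therefore bounds $|\tr f_t(\Sigma)-\tr f_t(\Sigma')|$ for every $t$. Now use $\Sigma-\Sigma'=\E\{(\phi-\phi')\phi^T+\phi'(\phi-\phi')^T\}$.

(ii) The columns of $Y$ lie in the range of $\Sigma$. Linear regression of $\chi$ on $\phi$ gives $\tr Y^T\Sigma^+Y\le\E\|\chi\|_2^2$, where $\Sigma^+$ is the pseudoinverse. On the range of $\Sigma$, the inverse of $f_t(\Sigma)$ is $\Sigma^++tnI$. By the Cauchy--Schwarz inequality,
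\[
(\tr Y)^2\le\tr f_t(\Sigma)\cdot\tr Y^T(\Sigma^++tnI)Y\le\tr f_t(\Sigma)\,\big(\E\|\chi\|_2^2+tn\|Y\|_F^2\big).
\]
Apply (\ref{eq:elem}) with $a_1=(\tr Y)^2/\E\|\chi\|_2^2$ and $a_2=n\|Y\|_F^2/\E\|\chi\|_2^2$.

(iii) Put $m=\tr\Sigma_2$. Eigenvalue interlacing and Jensen's inequality give
\[
\tr f_t(\Sigma)\le\frac r{tn}+\tr f_t(\Sigma_2)\le\frac r{tn}+\frac m{1+tnm/p}.
\]
Substitute $t=(1-r/n)t'$ and apply (\ref{eq:elem}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:barrier}]
Put $G=\Phi_j\Lambda^{-1}\Phi_j^T-I\succ0$. The Woodbury identity gives
\[
R=\Lambda^{-1}-\Lambda^{-1}\Phi_j^TG^{-1}\Phi_j\Lambda^{-1}.
\]
This proves (i) and identifies the Schur complement in (iii). The rest of (iii) is the Schur complement criterion for positive definiteness and the Sherman--Morrison formula. For (ii), inversion reverses the order of positive definite matrices, so every matrix on the segment from $\Lambda$ to $\Lambda'$ is a barrier. Along this segment the resolvent $R_u$ has derivative $R_u(\Lambda-\Lambda')R_u\succeq0$.
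\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:shift}]
Put $M=\Sigma^{1/2}R\Sigma^{1/2}$. The hypothesis reads
\begin{equation}\label{eq:reg}
\lambda\|R\Sigma^{1/2}\|_F^2+n\tau\|M\|_F^2\le L .
\end{equation}
Thus $\tau\|M\|_S\le\vartheta$, and $\tR$ exists because $\det(I-\tau R\Sigma)=\det(I-\tau M)\ne0$. The resolvent identity $\tR-R=\tau\tR\Sigma R$ gives $\tR\Sigma^{1/2}(I-\tau M)=R\Sigma^{1/2}$. Substituting the transpose of this relation back into the identity,
\[
\tR-R=\tau\tR\Sigma^{1/2}(I-\tau M)\Sigma^{1/2}\tR\succeq\tau(1-\vartheta)\tR\Sigma\tR .
\]
The same relation gives $\|\tR\Sigma^{1/2}\|_F\le2\|R\Sigma^{1/2}\|_F$ and $\|\Sigma^{1/2}\tR\Sigma^{1/2}\|_F\le2\|M\|_F$. The two trace bounds follow from (\ref{eq:reg}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:upper}]
Put $\lambda=\lambda_*(\Sigma)+\eps/2\in[\eps/2,B+1]$ and $\mathcal E=\{K\succeq(\lambda+\eps/2)I\}$. Let $S=\Phi_n^T\Phi_n$ and $S_i=S-\phi_i\phi_i^T$. Define $R_i=(\lambda I-S_i)^{-1}$ if the spectrum of $S_i$ lies in $\{0\}\cup[\lambda+\eps/2,\infty)$, and $R_i=0$ otherwise. Then $R_i$ is independent of $\phi_i$ and $\|R_i\|_S\le2/\eps$.

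For $a>0$ put
\[
Q_a=(\lambda I+n\Sigma/a)^{-1},\qquad T_a=(n/a)\Sigma Q_a .
\]
The matrix $T_a$ commutes with $\Sigma$, and $0\preceq T_a\preceq I$. Let $\mathcal G$ be a finite $\delta$-net of the interval $\mathcal I=[\eps/(2B+2),(2B+2)/\eps]$, where the constant $\delta$ is chosen below. By (\ref{eq:qf}), outside an event of probability $(1+|\mathcal G|)n^{-2}$,
\begin{equation}\label{eq:loo}
|\phi_i^TR_iT\phi_i-\tr\Sigma TR_i|\le2\rho/\eps
\quad\text{for all $i$ and all }T\in\{I\}\cup\{T_a:a\in\mathcal G\}.
\end{equation}
We show that $\mathcal E$ and (\ref{eq:loo}) cannot hold together. Suppose they do.

On $\mathcal E$, the matrix $R=(\lambda I-S)^{-1}$ has norm at most $2/\eps$. By interlacing, every $R_i$ is given by the first case of its definition. Put $a_i=\phi_i^TR_i\phi_i-1$. By Lemma~\ref{lm:barrier}(iii), $a_i$ is a Schur complement of $K/\lambda-I$, so $a_i\ge\eps/(2\lambda)$. Together with (\ref{eq:loo}) and $\rho\le1$, this gives $a_i\in\mathcal I$. The same lemma yields
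\begin{equation}\label{eq:sm}
R\phi_i=-R_i\phi_i/a_i,\qquad R_i-R=a_iR\phi_i\phi_i^TR\succeq0 .
\end{equation}
Since $RSR=\lambda R^2-R$,
\begin{equation}\label{eq:avg}
\sum_{i=1}^n\tr\Sigma(R_i-R)\le C\tr\Sigma RSR\le C .
\end{equation}
Let $q=\tr\Sigma R$ and $\delta'=\delta+\rho+1/n$. Choose $a\in\mathcal G$ nearest to the average of the $a_i$. By (\ref{eq:loo}) with $T=I$ and by (\ref{eq:avg}),
\begin{equation}\label{eq:a}
|q-1-a|+\frac1n\sum_{i=1}^n|a_i-a|\le C\delta'.
\end{equation}
From $R-Q_a=Q_a(n\Sigma/a+S)R$ and (\ref{eq:sm}),
\[
q-\tr\Sigma Q_a=\tr\Sigma T_aR-\frac1n\sum_{i=1}^n\frac a{a_i}\,\phi_i^TR_iT_a\phi_i .
\]
As $0\preceq\Sigma T_a\preceq\Sigma$, we have $0\le\tr\Sigma T_a(R_i-R)\le\tr\Sigma(R_i-R)$. So (\ref{eq:loo}), (\ref{eq:avg}) and (\ref{eq:a}) bound the right side by $C\delta'$, and therefore $1+a\le\tr\Sigma Q_a+C\delta'$. Multiplying by $\lambda$ and setting $t=1/(a\lambda)$,
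\[
\lambda\le\tr\,\Sigma(I+tn\Sigma)^{-1}-1/t+C\delta'\le\lambda_*(\Sigma)+C\delta'.
\]
The constant $C$ does not depend on $\delta$. This contradicts the definition of $\lambda$ when $\delta$, $c_1$ and $1/n_0$ are small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lip}]
First let $0\preceq A\preceq I$. Put $F=\|A^{1/2}\phi(x)\|_2$ and $F^\circ=\|A^{1/2}\phi^\circ(x)\|_2$. Both $F^\circ$ and $\omega$ are $\eta$-Lipschitz in $x$. By (\ref{eq:data}), with probability at least $1-n^{-3}/2$,
\[
|F^\circ-\E F^\circ|+|\omega-\E\omega|\le C\eta\sqrt{\log n}.
\]
Also $0\le\{\E(F^\circ)^2\}^{1/2}-\E F^\circ\le\Var(F^\circ)^{1/2}\le C\eta$. The bound $|F-F^\circ|\le\omega$ holds pointwise, and hence in $L^2$. Together these give $|F-(\E F^2)^{1/2}|\le C\zeta$. Since $\E F^2=\tr\Sigma A\le B$ and $\zeta\le1$, we obtain $|F^2-\tr\Sigma A|\le C\zeta$. For a general symmetric $A$, apply this to its positive and negative parts.
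\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:smooth}]
Put $m=N\wedge d$ and $\delta=(\log n/m)^{1/3}$. Let $s^\circ(u)=\E s(u+\delta U)$ with $U$ uniform on $[-1,1]$. Then $|s^\circ|\le b$ and $s^\circ$ is $(b/\delta)$-Lipschitz. By (\ref{eq:act}),
\[
|s(u)-s^\circ(u)|\le\omega_0(u):=b\delta+2b\,\{2-\operatorname{dist}(u,J)/\delta\}_+ ,
\]
and $\omega_0$ is $(2b/\delta)$-Lipschitz. Let $\pi$ be the projection of $\R^d$ onto the ball of radius $2\sqrt d$. Define
\[
\phi^\circ(x)=\frac{s^\circ(Wx)\otimes\pi(x)}{\sqrt{Nd}},\qquad
\omega(x)=\frac{2\|\omega_0(Wx)\|_2}{\sqrt N}+\frac{b\,(\|x\|_2-2\sqrt d)_+}{\sqrt d}.
\]
The identity
\[
\sqrt{Nd}\,(\phi-\phi^\circ)(x)=(s-s^\circ)(Wx)\otimes\pi(x)+s(Wx)\otimes\{x-\pi(x)\}
\]
shows that $\|\phi-\phi^\circ\|_2\le\omega$. Both $\phi^\circ$ and $\omega$ are $\eta$-Lipschitz with $\eta=C\{\|W\|_S/(\delta\sqrt N)+d^{-1/2}\}$. The rows of $\sqrt d\,W$ are independent, isotropic and sub-Gaussian, so Theorem 5.39 of \citet{Ver} gives
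\begin{equation}\label{eq:W}
\|W\|_S=O_P\big(1+\sqrt{N/d}\big).
\end{equation}
Hence $\eta\sqrt{\log n}=O_P(\delta^{-1}\sqrt{\log n/m})=O_P(\sqrt\delta)$.

Given $x$ with $\|x\|_2\ge\sqrt d/2$, the variable $w_r^Tx$ has a bounded density. Integrating over both $x$ and $W$, we get $\E\,\omega_0(w_r^Tx)^2\le C(\delta+1/d)$. Moreover $\E(\|x\|_2-2\sqrt d)_+^2\le\Var(\|x\|_2)\le C$. Since $\delta\ge1/d$, Markov's inequality gives $\E_x\omega(x)^2=O_P(\delta)$. Lemma~\ref{lm:lip} now applies with $\zeta=O_P(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:general}]
We may assume $v_k>0$ and $n\le p$. Write $w_r=g_r/\|g_r\|_2$ with independent standard Gaussian vectors $g_r$. Define $\phi'$ and $\chi$ through their $N$ blocks,
\[
\phi'_r=p^{-1/2}s(g_r^T\hat x)\,x,\qquad \chi_r=p^{-1/2}s_k(g_r^T\hat x)\,\Gamma^{-1}x .
\]
The variable $g_r^T\hat x$ is standard Gaussian given $x$, and $w_r^Tx$ equals it times $\|x\|_2/\|g_r\|_2$, a factor that tends to one in probability. As $s$ is bounded and continuous off $J$, and $\E\|x\|_2^4\le Cd^2$, we have $\E\|\phi-\phi'\|_2^2\to0$. By Proposition~\ref{prop:edge}(i), it suffices to treat $\phi'$.

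The matrix $Y=\E_x\phi'\chi^T$ has blocks $M_{rr'}/p$, where
\[
M_{rr'}=\E_x\big\{s(g_r^T\hat x)\,s_k(g_{r'}^T\hat x)\,xx^T\Gamma^{-1}\big\},\qquad\E M_{rr}=v_kI .
\]
Let $x'$ be an independent copy of $x$, and put $\xi=\hat x^T\hat x'$ and $U=(x^Tx')(x^T\Gamma^{-2}x')$. Apply (\ref{eq:data}) to linear functions of $x$ given $x'$. For every fixed $j$, the $L^j$ norms of $U$ and $\xi$ are then at most $Cd$ and $Cd^{-1/2}$.

Let $G(\xi)=\E(ss_k)(Z)(ss_k)(Z')$ for a standard Gaussian pair with correlation $\xi$. At zero correlation this is the product $G(0)=v_k^2$, and the Hermite expansion of $ss_k$ gives $|G(\xi)-G(0)|\le C|\xi|$. Integrating first over the $g_r$,
\begin{align*}
\E\|M_{rr}-v_kI\|_F^2&=\E\big[\{G(\xi)-G(0)\}U\big]\le Cd^{1/2},\\
\E\|M_{rr'}\|_F^2&=\E\big[\Psi_0(\xi)\Psi_k(\xi)U\big]\le C\,\E|\xi^kU|\le Cd^{1-k/2},\qquad r\ne r'.
\end{align*}
Summing over the blocks,
\[
n\,\E\|Y-v_kI/p\|_F^2\le C\big\{(n/p)d^{-1/2}+nd^{-1-k/2}\big\}\to0 .
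\]
Hence $\sqrt n\|Y\|_F=v_k\sqrt{n/p}+o_P(1)$. Finally, $\tr Y$ and $\E_x\|\chi\|_2^2$ are averages of $N$ iid variables with bounded variances. Their means are $v_k$ and $v_k\tr\Gamma^{-1}/d$, and the latter is at least $v_k$ because $\tr\Gamma=d$. Proposition~\ref{prop:edge}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gauss}]
A spherical input can be written as $\sqrt d\,g/\|g\|_2$ with $g$ standard Gaussian. As in the previous proof, the features at this point and at $g$ have $L^2$ distance tending to zero. By rotation invariance that distance does not depend on $W$. So by Proposition~\ref{prop:edge}(i) we may take $x$ Gaussian.

Let $\Pi_r=I-w_rw_r^T$, and let $\phi'$ have blocks $p^{-1/2}s(w_r^Tx)\Pi_rx$. Since $\E_x\|\phi-\phi'\|_2^2\le b^2/d$, we may also replace $\phi$ by $\phi'$. Let $\chi$ have blocks $p^{-1/2}s_\ell(w_r^Tx)\Pi_rx$.

Take unit vectors $w,w'$ with $\xi=w^Tw'$, and vectors $a\perp w$ and $a'\perp w'$. A shift of the Gaussian mean gives, for real $y,z$,
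\[
\E\big\{e^{yw^Tx-y^2/2}e^{zw'^Tx-z^2/2}(a^Tx)(a'^Tx)\big\}
=e^{yz\xi}\big\{a^Ta'+yz\,(a^Tw')(a'^Tw)\big\}.
\]
Comparing coefficients with $e^{yu-y^2/2}=\sum_jy^jH_j(u)/\sqrt{j!}$, we find
\begin{equation}\label{eq:herm}
\E\big\{H_j(w^Tx)H_{j'}(w'^Tx)(a^Tx)(a'^Tx)\big\}
=I\{j=j'\}\big\{\xi^ja^Ta'+j\xi^{j-1}(a^Tw')(a'^Tw)\big\}.
\end{equation}
In particular $\E_x(\phi'-\chi)\chi^T=0$. Therefore $\E_x\phi'\phi'^T=\Sigma_1+\Sigma_2$, where $\Sigma_1$ is the second moment matrix of $\phi'-\chi$ and $\Sigma_2=\E_x\chi\chi^T=\E_x\phi'\chi^T$.

The coordinates of $\phi'-\chi$ are polynomials in $x$ of degree at most $\ell$, so $\operatorname{rank}\Sigma_1\le(d+1)^\ell$. The diagonal blocks of $\Sigma_2$ are $v_\ell\Pi_r/p$, so $\tr\Sigma_2=v_\ell(1-1/d)$. Proposition~\ref{prop:edge}(iii) gives the upper bound.

For the lower bound, assume $v_\ell>0$. Put $\xi_{rr'}=w_r^Tw_{r'}$. With probability at least $1-2N^2e^{-cd}\to1$, we have $|\xi_{rr'}|\le1/2$ for all $r\ne r'$. On this event, (\ref{eq:herm}) shows that the $(r,r')$ block of $\Sigma_2$ is
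\[
p^{-1}\,\Pi_r\big\{\Psi_\ell(\xi_{rr'})I+\Psi_\ell'(\xi_{rr'})\,w_{r'}w_r^T\big\}\Pi_{r'} .
\]
Its squared Frobenius norm is at most $Cp^{-2}\{d\,\xi_{rr'}^{2\ell}+\xi_{rr'}^{2(\ell-1)_+}\}$. Since $\E\xi_{rr'}^{2j}\le Cd^{-j}$ for fixed $j$, this bound has mean at most $Cp^{-2}d^{1-\ell}$. Summing over $r\ne r'$ and using Markov's inequality,
\[
\sqrt n\,\|\Sigma_2\|_F\le v_\ell\sqrt{n/p}+O_P\big(\sqrt{n/d^{\ell+1}}\big).
\]
The lower bound follows from Proposition~\ref{prop:edge}(ii) with $Y=\Sigma_2$.
\end{proof}

\end{document}
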